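\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}

\newcommand{\floor}[2]{\ensuremath{\left\lfloor\frac{#1}{#2}\right\rfloor}}
\newcommand{\cF}{\mathsf{F}}
\newcommand{\cR}{\mathsf{R}}
\newcommand{\cV}{\mathsf{V}}

\title{Beacon-based Routing in Orthogonal Polygons with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An activated \emph{beacon} pulls a point robot straight towards itself, and the
robot slides along any wall that it meets for as long as this brings it closer.
A \emph{routing set} for a polygon is a set of beacons that can bring a robot
from any point $p$ to any point $q$, by activating some of them one at a time
and then a beacon at $q$. Shermer showed that a simple orthogonal polygon with
$n$ vertices has a routing set of size \floor{n-4}{3}. We show that every
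orthogonal polygon with $n$ vertices, \emph{with any number of holes}, has one
of size at most \floor{n-2}{3}. Thus all of the holes together cost at most one
beacon. The bound is attained for every $n\equiv 4 \pmod 6$ and, in Shermer's
model of attraction, for $n=8$, where the bound for simple polygons fails.
\end{abstract}

\section{Background}

Beacon attraction was introduced by Biro, Gao, Iwerks, Kostitsyna, and Mitchell
\cite{Biro,BGIKM} as a geometric model of greedy forwarding in sensor networks.
A point $q$ of a polygon \emph{attracts} a point $p$ if a robot that starts at
$p$, and greedily decreases its distance to $q$, arrives at $q$. A set $B$ is a
\emph{routing set} if for all points $p,q$ of the polygon there is a sequence
$p,b_1,\ldots,b_k,q$, with $k\ge0$ and all $b_i\in B$, in which each point is
attracted by the next.

Biro et al.\ \cite{BGIKM} showed that $\lfloor n/2\rfloor-1$ beacons are
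sufficient and sometimes necessary for a simple polygon with $n$ vertices; see
also Cleve and Mulzer \cite{CM}, who complete the proof and survey the area.
For simple orthogonal polygons, Bae, Shin, and Vigneron \cite{BSV} lowered the
bound to $\floor{3n-4}{8}-1$, and Shermer \cite{Shermer} obtained the tight
bound \floor{n-4}{3}.

Less is known when the polygon has $h$ holes. The best published bound that we
know, even for orthogonal polygons, is $\lfloor n/2\rfloor+h-1$ \cite{BGIKM}.
Opening each hole with a chord, in the manner of the cuts of \cite{BSV}, adds
four vertices per hole and leads only to $(n+4h-4)/3$. Since $h$ can be as large
as $n/4-1$, these bounds can be about $3n/4$ and $2n/3$. In the art gallery
problem, on the other hand, Hoffmann \cite{Hoffmann} proved that holes do not
raise the worst-case number of point guards for an orthogonal polygon. We prove
that beacon routing behaves in nearly the same way: \floor{n-2}{3} beacons
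suffice, whatever $h$ is. No general position is assumed.

From Shermer we take the model of attraction, the use of the vertical
decomposition, and the placement of beacons at small offsets. His proof removes
rectangles near a deepest leaf of the dual tree, and with holes there may be no
leaf. We instead build three routing sets at once, of total size at most $n-2$,
and keep the smallest. This kind of averaging goes back to Fisk \cite{Fisk}, and
Hoffmann and Kriegel \cite{HK} used it for vertex guards in orthogonal polygons
with holes. Here the three sets play three different roles in each corridor of
the polygon. We keep these roles in the same cyclic order everywhere, and this
saves beacons where two corridors meet behind a hole.

Section 2 describes the decomposition and the accounting. Section 3 gives
conditions under which attraction paths are not trapped. Section 4 places the
beacons and proves the upper bound. Section 5 treats the lower bound, and
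Section 6 states what remains open.

\section{Preliminaries}

\subsection{Attraction}

Let $P$ be a closed, connected orthogonal polygon bounded by disjoint simple
curves, with $n$ vertices in all. We write $x(p)$ and $y(p)$ for the coordinates
of a point, and call $y(p)$ its \emph{height}.

A robot pulled by a target $q$ moves straight towards $q$ when it can. Otherwise
it slides along an edge, if this decreases its distance to $q$, and otherwise it
is \emph{stuck}. We say that $q$ is \emph{behind} a reflex vertex $v$ if it lies
in the open quadrant spanned by the two edges at $v$. A robot at $v$ could then
follow either edge. As in \cite{Shermer}, such a path is \emph{indeterminate}
and counts as a failure. Our upper bound therefore also holds under any rule for
breaking these ties. We use the following facts freely.

\begin{obs}
An attraction path moves monotonically towards its target in both coordinates,
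and its continuation depends only on the current position. A robot that can move
horizontally or vertically towards its target is not stuck. Points that see each
other attract each other.
\end{obs}

\subsection{Decomposition and cells}

The polygon has $n/2$ vertical edges. We call such an edge a \emph{cap}, a
\emph{step}, or a \emph{divider} according as it has 0, 1, or 2 reflex
endpoints. Vertical chords from all reflex vertices cut $P$ into closed
rectangles. To resolve coincidences, we move the vertical edges into $P$ by
distinct tiny amounts, decompose, and move them back. Some rectangles may then
have width zero, and we keep them. All attraction paths are taken in $P$ itself.

The \emph{span} $J(Q)$ of a rectangle $Q$ is its interval of heights. Its
\emph{walls} are its \emph{floor} and its \emph{ceiling}. Each vertical edge $e$
is, in the perturbed polygon, part of a side of one rectangle, the \emph{parent}
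at $e$. The rest of that side consists of 0, 1, or 2 chords. The rectangles
across these chords are the \emph{branches} at $e$, and the chords are their
\emph{mouths}. A branch shares one wall with its parent. This is its \emph{outer}
wall. Its \emph{inner} wall ends at an endpoint of $e$.

A rectangle that is a parent on both sides is a \emph{hub}. A hub has positive
width, since the perturbation moved its sides towards each other. A rectangle
that is a branch on both sides is a \emph{corridor}. Starting from a hub and
repeatedly taking branches, we obtain its \emph{left tree} and its \emph{right
tree}; their leaves are corridors or end in caps. The hub and its two trees form
a \emph{cell}. The \emph{ancestors} of a rectangle in a cell are its successive
parents, up to the hub.

Each corridor lies in the right tree of one cell and the left tree of another.
Every other rectangle lies in exactly one cell. A vertical edge belongs to the
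cell of its parent, and its reflex endpoints are \emph{foreign} to any other
cell.

Let $e$ be an edge of a cell and $A$ a branch at $e$. Sweeping the mouth of $A$
horizontally, through the hub and up to its opposite side, gives the \emph{beam}
of $A$. Sweeping $e$ in the same way gives the \emph{front} of $e$. Both are
rectangles contained in $P$.

\subsection{A small quantity}

Let $\varepsilon>0$ be less than a third of every nonzero difference between
two $x$-coordinates or two $y$-coordinates of vertices. A point is \emph{along}
a wall of $Q$ if its height is in $J(Q)$ and within $\varepsilon$ of the height
of that wall. It is \emph{beyond} the wall if its height is outside $J(Q)$ on
that side. When we put a beacon along a wall, we use distance exactly
$\varepsilon$.

The \emph{post} of a hub is its vertical bisector. The post of a rectangle $Q$
in a left tree is its right side, shifted to the right by $\varepsilon$ if $Q$
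has width zero. A point of the post sees all of $Q$ and of its parent. No beacon
will be placed at a reflex vertex.

\subsection{Preparation}

Beacons have \emph{colors} in $\mathbb Z_3$. A point is \emph{reached} in color
$i$ if it attracts some beacon of color $i$. It is \emph{caught} in color $i$ if
some beacon of color $i$ attracts it, and \emph{served} if it is both reached
and caught. Except for the first beacon of each color, we put a beacon only at a
point that is already served in its color. The attraction digraph on each color
class thus stays strongly connected. Once all of $P$ is served in a color, that
color class is a routing set.

We process the cells one at a time, beginning with a \emph{root} cell to be
chosen later. A corridor is an \emph{output} of the earlier of its two cells and
an \emph{input} of the later one. Its mouths in these cells are its
\emph{entrance} and its \emph{exit}, respectively.

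\begin{lemma}\label{lem:order}
For any root, the cells can be ordered so that every other cell has at least one
input and has all of its inputs in the same tree.
\end{lemma}

\begin{proof}
Layer 0 consists of the cells reachable from the root by passing through
corridors to the right. For $k\geq1$, layer $k$ consists of the new cells
reachable from earlier layers by passing through corridors only to the left
($k$ odd) or only to the right ($k$ even). Order the cells by layer, and within
a layer by the position of the hub in the direction of travel.

Let $K$ be a non-root cell in layer $k$, with $k$ even, say. It has an earlier
neighbor on its left. An earlier neighbor on its right would be in a layer
$j<k$. But then $K$ would be in a layer at most $j$ ($j$ odd) or at most $j+1$
($j$ even), and both are less than $k$.
\end{proof}

When we process a non-root cell, we reflect the plane so that its inputs are on
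the left. The inputs and their ancestors, including the hub, are \emph{live}.
The other rectangles of the cell are \emph{outgoing}. In the root, all
rectangles but the hub are outgoing. A divider with two live branches is a
\emph{merge}, and a divider with exactly one is a \emph{fork}. We give each
vertical edge a \emph{weight}, which is the number of beacons it can pay for.

\begin{center}
\begin{tabular}{ll}
edge & weight\\ \hline
merge & 1\\
step with a live branch & 2\\
fork & 3\\
either edge of the root hub & $2+{}$number of branches\\
any other edge & $1+{}$number of branches
\end{tabular}
\end{center}

\begin{lemma}\label{lem:weight}
The weights sum to $n$.
\end{lemma}

\begin{proof}
Direct live rectangles away from the inputs, and outgoing rectangles away from
the hub. A corridor gets the same direction from both of its cells, and the root
hub gets none. The weight of an edge is 2, plus the number of rectangles
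directed out of it, minus the number directed into it. Sum over the $n/2$ edges.
\end{proof}

\section{Feeding and draining}

A robot moving towards a hub cannot be trapped. A robot moving away from one may
enter the wrong branch. We first record the former fact and then give conditions
that exclude the latter. All statements also hold after reflection.

\begin{lemma}\label{lem:toward}
Let $p$ lie in a rectangle $Q$ that is a hub or is in its left tree. Let $q$ be
a target with $x(q)\ge x(p)$ that is not behind $p$. Then the path from $p$ runs
through $Q$ and its ancestors, without failing, until it has $x$-coordinate
$x(q)$ or meets the right side of the hub. If $q$ is in $Q$ or an ancestor of
$Q$, then $q$ attracts $p$.
\end{lemma}

\begin{proof}
The union of $Q$ and its ancestors widens from left to right. Before the right
side of the hub, a robot pulled to the right cannot leave this union and can
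always move right. A reflex vertex with $q$ behind it has its horizontal edge
pointing right. Before the right side of the hub, the union contains such
vertices only at its own convex left corners, where the robot cannot arrive.
Finally, a robot that has entered the rectangle containing $q$ sees $q$.
\end{proof}

\subsection{Outgoing rectangles}

Let $Q$ be outgoing, with its mouth on the left, say. A beacon $b$ on or to the
left of the line of the mouth \emph{feeds} $Q$ if the path from $b$ arrives at
the mouth for every target that has height in $J(Q)$ and is on or to the right
of that line. Every point of $Q$ is then reached in the color of $b$. The beacon
\emph{owns} $Q$ if, in addition, $y(b)\in J(Q)$ and $b$ attracts every point of
the mouth. For example, a beacon on the mouth owns $Q$.

\begin{lemma}\label{lem:feed}
Let $Q'$ be a branch at the right edge $e$ of $Q$, and let $e$ have span
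$[c_1,c_2]$. Suppose that $b$ feeds $Q$, or that $Q$ is a hub and $b$ lies in
$Q$ or its left tree.
\begin{enumerate}
\item[(a)] If $e$ is a step, then $b$ feeds $Q'$. If $e$ is a divider, then $b$
feeds the lower branch when $y(b)\le c_2$, and the upper branch when
$y(b)\ge c_1$.
\item[(b)] Let $y(b)\in J(Q')$. If $b$ owns $Q$, or lies in a rectangle of the
hub or left tree whose span contains $J(Q')$, then $b$ owns $Q'$.
\end{enumerate}
Also, let $D$ be the outgoing branch at a fork.
\begin{enumerate}
\item[(c)] A beacon in the beam of $D$ owns $D$. A beacon in the front of the
fork, not on the fork itself, feeds $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:toward} or the definition of feeding, the robot gets to
the right side of $Q$. Its height there is between those of $b$ and the target.
So it is on the mouth of $Q'$, or it is on $e$ and slides to that mouth.

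The one danger is the far endpoint of a divider. The robot could meet it only by
starting at that height and never leaving it. However, every feeder that we
place at the height of a vertex first sends the robot across a positive width of
the hub, or of the beam in (c), and there its height changes.

(b) A robot going from the mouth of $Q'$ towards $b$ stays within the heights
$J(Q')$. It therefore goes straight to $b$ or to the mouth of $Q$.

(c) The beam and the front together form a rectangle. The robot crosses it in a
straight line and, if it hits the fork, slides to the mouth of $D$. A beacon in
the beam sees that mouth.
\end{proof}

We now state what a cell passes on to a later cell. A corridor $t$ is
\emph{equipped} if its colors can be labeled $(\cF,\cR,\cV)=(i,i+1,i+2)$ so that
the following hold. Here the \emph{lasting wall} of $t$ is its outer wall in the
later cell.
\begin{enumerate}
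\item[(E1)] $t$ has a feeder of each color.
\item[(E2)] A beacon of color $\cF$ lies on the entrance.
\item[(E3)] $J(t)$ is a union of intervals $I$, each containing the height of a
beacon of color $\cR$ that attracts all points of the entrance with height in
$I$. (An owner of color $\cR$ is enough.)
\item[(E4)] $t$ has a feeder of color $\cF$ along or beyond its lasting wall, or
an owner of color $\cR$ along that wall.
\end{enumerate}
A cell is \emph{finished} if its outputs are equipped and all of its points,
except foreign vertices, are served in every color.

An outgoing rectangle is \emph{primed} if, for some $j$, it has an owner of
color $j$ and a feeder of color $j+1$. Two owners of different colors always
prime it. It is \emph{ready} if
\begin{itemize}
\item it has a feeder of each color;
\item if it is a corridor, it is equipped; and
\item if it ends in a divider, one branch there is primed and the other has a
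feeder.
\end{itemize}

\begin{lemma}\label{lem:ready}
Let $Q$ be outgoing.
\begin{enumerate}
\item[(a)] Suppose that beacons of any color may be put in the relative interior
of its mouth. Then $Q$ can be made ready with one beacon if it is primed, and
with two if it has a feeder.
\item[(b)] $Q$ is ready if there are a beacon $X$ of color $i$ on its mouth
along one wall, an owner $Y$ of color $i+1$ along the other wall, and a beacon
$Z$ of color $i+2$ that either owns $Q$ or feeds it from beyond the wall of $Y$.
\end{enumerate}
In both cases, if $Q$ ends in a step, we can ensure that the branch at that step
is primed.
\end{lemma}

\begin{proof}
(a) If $Q$ has a feeder, a beacon of the preceding color on the mouth, along
either wall, primes $Q$. So let $Y$ be an owner of color $i+1$ and $Z$ a feeder
of color $i+2$. We put a beacon $X$ of color $i$ on the mouth, along a wall
chosen as follows.

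For a corridor, take the lasting wall; then (E1)--(E4) hold. If $Q$ ends in a
cap, take either wall. If it ends in a step, take the outer wall of the branch,
which $X$ and $Y$ then prime.

Suppose that $Q$ ends in a divider. If $Y$ feeds both branches, take either
wall; $X$ and $Y$ prime the branch there. Otherwise $Y$ owns one branch $Q'$. If
$Z$ feeds $Q'$, then $Q'$ is primed, and we put $X$ along the wall of the other
branch. If not, then $Z$ feeds the other branch, and we put $X$ along the wall
of $Q'$.

(b) Conditions (E1)--(E4) hold for either choice of lasting wall. Any branch of
$Q$ is owned by $X$ or $Y$. At a step it is fed in all colors, and so is primed.
At a divider, either $Z$ feeds the branch owned by $Y$, or $Z$ owns the branch
owned by $X$. Either way a branch is primed.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $Q$ be ready, and suppose that all non-foreign points of its subtree are
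caught in every color. Then the weights of the edges in this subtree pay for
serving these points in every color and equipping the corridors of the subtree.
\end{lemma}

\begin{proof}
The non-foreign points of a ready rectangle are reached, and hence served, in
every color. So Lemma \ref{lem:ready}(a) applies to its branches. It makes them
ready with two beacons at a step and $1+2$ at a divider. Continue down the
subtree.
\end{proof}

\subsection{Live rectangles}

Fix a non-root cell, and suppose that all earlier cells are finished. Let $S$ be
the union of its live rectangles other than the inputs. A beacon $b$
\emph{drains} an interval $I$ if $y(b)\in I$ and $b$ attracts every point of $S$
with height in $I$, except reflex vertices that $b$ is behind.

In a given color, a live rectangle $Q$ is
\begin{itemize}
\item \emph{lit} if a beacon lies in $Q$, in a live descendant of $Q$, or on the
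post of one of these;
\item \emph{drained} if $J(Q)$ is a union of drained intervals;
\item \emph{full} if it is both lit and drained.
\end{itemize}

\begin{lemma}\label{lem:drain}
The following hold in each color.
\begin{enumerate}
\item[(a)] If $Q$ is lit, then all points of $Q$ and of its ancestors are
reached. A beacon with height in $J(Q)$ that lies in $Q$ or an ancestor drains
$J(Q)$.
\item[(b)] The beam of an input is reached. An input is full in its color $\cF$
and drained in its color $\cR$.
\item[(c)] If a live branch at $e$ is drained, then the drained interval at its
inner wall can be extended over the span of $e$. (At a merge we omit the far
endpoint of that span.) Thus the parent at a step or merge is drained if its
branches are.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem:toward} and visibility within beams. For
(b), an input and its beam form a rectangle. Robots cross this rectangle in
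straight lines to and from the entrance, so (E1)--(E3) give the claims.

For (c), let the branch be below $e$, and let $b$ drain the interval containing
the height $a$ of its ceiling. A robot in the front of $e$ that is pulled by $b$
descends to height $a$, directly or by sliding down $e$. Since $y(b)\le a$, the
beacon is not behind the lower endpoint of $e$. So the robot has arrived at a
point that $b$ attracts.
\end{proof}

\section{Placements}

We first show how to finish a non-root cell using only the weights of its own
edges. We process the live rectangles from the inputs towards the hub, and then
make the branches on the right of the hub ready. The root is treated afterwards.

\subsection{The live rectangles}\label{sec:live}

A live rectangle $Q$ that is not an input is \emph{prepared} if it is full in
two colors and has a \emph{pending beacon} of the third color $w(Q)$. A pending
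beacon has not yet been placed or paid for. It has a fixed height, interior to
$J(Q)$. The points at this height on the posts of $Q$ and of its ancestors must
be served in color $w(Q)$, and the beacon will later be put at one of them. For
an input $A$ we set $w(A)=\cV$.

To \emph{settle} a prepared rectangle is to put its pending beacon on its post.
To settle an input is to put a beacon of color $\cV$ on its exit, along its
outer wall; this point is served because the earlier cell is finished. Settling
$A$ costs one beacon and makes the parent of $A$ full in color $w(A)$. By Lemma
\ref{lem:drain}, inputs and prepared rectangles share the following property.
\begin{enumerate}
\item[($*$)] $A$ is lit in color $w(A)+1$. In both colors other than $w(A)$, it
is drained, and the points at the height of its inner wall on the posts of its
ancestors are served.
\end{enumerate}

Let $Q$ be a live rectangle other than an input or the hub, and let $e$ be its
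left edge. Suppose that the live branches at $e$ have been processed. We apply
one of the following rules. The \emph{new wall} at a step is the wall that the
parent does not share with the branch.

\begin{description}
\item[Fork.] Let $A$ be the live branch, $D$ the outgoing one, and $w=w(A)$.
Settle $A$. Put a beacon of color $w$ on the mouth of $D$, along its outer wall;
it sees the settling beacon. Put a beacon of color $w+1$ on the post of $Q$, at
the height of the inner wall of $D$; this point is served by ($*$) and Lemma
\ref{lem:drain}. The pending beacon of $Q$ has color $w+2$ and the height of the
inner wall of $A$. The cost is 3. Once the pending beacon is placed, $D$ is
ready by Lemmas \ref{lem:feed}(c) and \ref{lem:ready}(b).

\item[Merge.] Name the branches $A$ and $B$ as follows. If a branch shares a
wall with the hub, it is $A$; since $Q$ is not the hub, at most one does.
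Otherwise $A$ is a prepared branch if there is one, and either branch if not.
Settle $A$, at cost 1.

If $B$ is prepared, $Q$ inherits its pending beacon. In each of the other two
colors $B$ is full, and $A$ is drained or has just been settled, so $Q$ is full.

If $B$ is an input, the pending beacon of $Q$ has the height of the inner wall
of $A$. Its color is $w(B)$ if $w(B)\ne w(A)$, and $w(A)+2$ otherwise. The
rectangle $Q$ is full in color $w(A)$. The one remaining color is $w(A)+1$ or
$w(B)+1$. In it, one branch is lit and both are drained, so $Q$ is full.

\item[Step with a prepared branch $A$.] Settle $A$. Now $Q$ is full in all
colors. Put a beacon of any color on the post of $Q$ along the new wall. The
pending beacon has the next color and the same height. The cost is 2.

\item[Step with an input $A$.] Settle $A$. Now $Q$ is full in colors $\cV$ and
$\cF$, and drained in color $\cR$. If the new wall is not shared with the hub,
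the pending beacon has color $\cR$ and the height of the inner wall of $A$.

If the new wall is shared with the hub, we \emph{convert} $Q$: from now on we
treat it as an input, with the color labels of $A$. Its inner wall is the outer
wall of $A$, so ($*$) holds, and its right side is served in color $\cV$. In
place of (E4), we reserve a \emph{spare} beacon of color $\cR$. Unless stated
otherwise, the spare is put on the post of the hub, along the new wall, once the
hub is full. The cost is at most 2.
\end{description}

No rule costs more than the weight of its edge. Note that a live branch sharing
a wall with the hub is always settled.

We call the hub \emph{special} if its left edge is a step whose branch is an
input, or is a merge of two inputs with the same color labels. Otherwise it is
\emph{ordinary}. At an ordinary hub with a step or fork, we apply the rule above
and put the pending beacon on the post of the hub. At an ordinary hub with a
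merge, we settle both branches. In a color not used for this settling, both
branches are drained and at least one is lit. So an ordinary hub becomes full in
all colors, at a cost of at most one more than the weight of its left edge. The
right edge of the hub pays for this extra beacon, and has one unit of weight
left for each of its branches.

\subsection{Case 1: The hub is ordinary}

Let the right edge of the hub have span $[c_1,c_2]$. Let $L$ and $U$ be its
branches on the floor and on the ceiling, where these exist. Let $Q_1$ be the
smallest live rectangle that shares the floor of the hub and is not an input,
converted or otherwise. We say that $L$ is \emph{hidden} if the left edge of
$Q_1$ is a fork whose outgoing branch is the lower one and has its ceiling above
$c_2$. We define this symmetrically for $U$.

\begin{lemma}\label{lem:prime}
If the hub is ordinary and $L$ is not hidden, then $L$ is primed. The same holds
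for $U$.
\end{lemma}

\begin{proof}
Suppose first that $J(L)\not\subseteq J(Q_1)$. Let $A$ be the largest live
rectangle on the floor with $J(A)\subsetneq J(L)$. It was prepared and settled,
and the span of its parent contains $J(L)$. By Lemma \ref{lem:feed}, the
settling beacon owns $L$, and the beacon that lights $A$ in the next color feeds
$L$.

Now let $J(L)\subseteq J(Q_1)$. Any beacon along the floor, in $Q_1$ or on its
post, owns $L$. The lowest part of the left side of $Q_1$ is one of three
things.

\emph{A step.} Its branch is prepared, since otherwise $Q_1$ would be converted
or the hub special. The step rule gives two owners of different colors.

\emph{The mouth of an outgoing branch $D$.} The beacon of color $w$ on this
mouth owns $L$. The beacon of color $w+1$ at the height of the ceiling of $D$
feeds $L$, because $L$ is not hidden.

\emph{The exit of an input $t$.} The settling beacon, of color $\cV$, owns $L$.
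If $t$ is converted, its spare is a second owner. If not, and
$J(t)\subseteq J(L)$, then the beacon of (E2) feeds $L$ and has color $\cV+1$.
It remains to consider $J(L)\subseteq J(t)$. Here a rectangle of span $J(L)$
runs inside $P$ from the entrance of $t$ to the mouth of $L$, and the lasting
wall of $t$ is the floor. So the beacon of (E4) either feeds $L$ and has color
$\cF$, or owns $L$ and has color $\cR$.
\end{proof}

The last three cases also show that, at an ordinary hub, there is always a
beacon in $S$ along the floor, and likewise one along the ceiling.

\begin{lemma}\label{lem:ordinary}
At an ordinary hub, the branches at the right edge can be made ready at a cost
of one beacon each.
\end{lemma}

\begin{proof}
If no branch is hidden, apply Lemmas \ref{lem:prime} and \ref{lem:ready}(a). So
suppose that $L$ is hidden. Then the right edge is a divider, and we have two
beacons to spend. Let $A$, $D$, and $w$ be as in the fork rule at $Q_1$. Let $p$
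be the pending beacon of that rule; it has color $w+2$ and is placed on the post
of $Q_1$. We have $y(p)>c_2$. The rectangle $A$ lies at or above height $y(p)$.
So do all edges and branches met between $Q_1$ and the hub, and hence all
beacons that they create.

\medskip\noindent\textbf{(i) $U$ is not a corridor.}
Put a beacon $Y$ of color $w+1$ on the post of the hub at height $c_2$. Together
with the beacon of color $w$ on the mouth of $D$, it primes $L$. One more beacon
makes $L$ ready.

We claim that $U$ is already ready. It is fed in all three colors: by the beacon
that settled $A$, by the beacon that lights $A$ in color $w+1$, and by $p$.
Suppose that $U$ ends in a divider. The beacon $Y$ owns the lower branch there,
and a beacon along the ceiling feeds the upper one. If $p$ feeds the lower
branch, that branch is primed. If not, the span of the upper branch contains all
heights of the hub from $y(p)$ upwards. This branch is then fed by the three
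feeders of $U$ just listed. It also has an owner in the hub: this is $p$ if
$Q_1$ is the hub, and otherwise the beacon that settled the left branch of the
hub on the floor. So it is primed.

\medskip\noindent\textbf{(ii) $U$ is a corridor.}
Here we alter the fork rule at $Q_1$. We settle $A$ and keep $p$, but omit the
other two beacons. We then have four beacons to spend. The rectangle $Q_1$ is
still full in color $w$. In color $w+1$ it is lit, and by Lemma
\ref{lem:drain}(c) it is drained outside $J(D)$. The rules between $Q_1$ and the
hub use no height in $J(D)$, so they go through unchanged. The hub becomes full,
except that $J(D)$ may be undrained in color $w+1$. Now place, in this order:
\begin{itemize}
\item $X$, of color $w+1$, on the mouth of $U$ along the ceiling;
\item $Y$, of color $w+1$, on the post of the hub at height $c_1$ (it sees $X$);
\item $Z$, of color $w+2$, on the mouth of $D$ along the floor (it sees $p$).
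\end{itemize}
The hub is now full, and $Y$ and $Z$ prime $L$. Lemma \ref{lem:ready}(a) makes
$L$ ready with a fourth beacon $W$, of color $w$, on its mouth.

The corridor $U$ is equipped with $\cF=w+1$. It is fed by $X$, by $p$, and by
the beacon that settled $A$. Condition (E2) holds by $X$, and (E4) holds by $X$
for the ceiling and by $Y$ for the floor. For (E3), note that $p$ drains
$J(Q_1)$. Hence the hub is drained in color $w+2$ by beacons of height at least
$y(p)$. Intersect their intervals with $J(U)$.

It remains to check that $D$ is ready. The beacons $W$, $Y$, and $Z$ all own
$D$. In color $w+2$, it has the owner $Z$ along its floor and the feeder $p$
beyond its ceiling. So if $D$ is a corridor, it is equipped with $\cF=w+2$. If
it ends in a divider, then $Z$ owns the lower branch and $p$ feeds the upper
one. If $W$ feeds the lower branch, then $Z$ and $W$ prime it. Otherwise $W$
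owns the upper branch. In that case either $Y$ feeds the upper branch, which is
then primed, or $Y$ owns the lower branch, which $Y$ and $Z$ then prime.
\end{proof}

\subsection{Case 2: The hub is special}

In both lemmas below, an input lies on the floor of the hub, and we put a beacon
of its color $\cR$ in the hub along the floor. That point is served by Lemma
\ref{lem:drain}(b), unless the input is converted. If it is converted, we first
put its spare on the post of the hub at the height of its inner wall, as ($*$)
allows. The beacon along the floor sees the spare, and takes over the spare's
usual role.

\begin{lemma}\label{lem:specialstep}
If the left edge of the hub is a step whose branch is an input, then the weights
of the two edges of the hub pay for making the hub full and its right branches
ready.
\end{lemma}

\begin{proof}
Assume that the input is on the floor. Settle it, and put a beacon $X$ of color
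$\cR$ along the floor. We put $X$ on the mouth of $L$ if the right edge is a
divider, and on the post otherwise. The hub is now full. We may use 3, 4, or 5
beacons in all, according as the right edge is a cap, a step, or a divider. For
a cap we are done.

For a step, put a beacon of color $\cF$ on the post along the ceiling. A branch
on the floor has owners of colors $\cR$ and $\cV$. A branch on the ceiling has
an owner of color $\cF$ and the feeder $X$. So the branch is primed, and a
fourth beacon makes it ready.

For a divider, put two beacons on the post: one of color $\cR$ at height $c_1$,
and one of color $\cF$ at height $c_2$. They prime $U$, and a fifth beacon makes
$U$ ready. The branch $L$ has owners of color $\cR$ along both walls, one of
them on its mouth. It also has an owner of color $\cR+1$ and a feeder of color
$\cR+2$. So if $L$ is a corridor, it is equipped. If it ends in a divider, both
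branches there have owners of color $\cR$, and one of them is fed in color
$\cR+1$. Thus $L$ is ready.
\end{proof}

\begin{lemma}\label{lem:specialmerge}
The conclusion of Lemma \ref{lem:specialstep} also holds if the left edge of the
hub is a merge of two inputs with the same color labels.
\end{lemma}

\begin{proof}
Let $B$ and $T$ be the lower and upper inputs, and let the merge have span
$[a_1,a_2]$. We may use two beacons, plus one for each right branch. By
reflecting, assume that a step on the right has its branch on the ceiling, and
that a divider on the right has $c_2>a_2$ or $c_1\ge a_1$.

Put a beacon $X$ of color $\cR$ on the post along the floor. Put a beacon $Y$ of
color $\cV$ on the exit of $T$. Its height is $c_2$ if the right edge is a
divider with $c_2>a_2$; otherwise it is along the ceiling. The hub is full in
these two colors, and in color $\cF$ by Lemma \ref{lem:drain}. By Lemma
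\ref{lem:ready}(a), it is enough to show that the right branches are primed.

The beacon $Y$ owns $U$. So $U$ is primed, by the argument given for an input in
Lemma \ref{lem:prime}. If $L$ exists, then $X$ owns it. If $c_2>a_2$, then $Y$
feeds $L$, which is thus primed. Otherwise $a_1\le c_1<a_2$. Then the beacon of
color $\cF$ that lights $B$ feeds $L$, has its height in $J(L)$, and attracts
the mouth of $L$ by Lemma \ref{lem:drain}(c). It is a second owner of $L$.
\end{proof}

We now combine the two cases.

\begin{thm}\label{thm:cell}
If all earlier cells are finished, then a non-root cell can be finished with at
most as many beacons as the total weight of its edges.
\end{thm}

\begin{proof}
Apply the rules of Section \ref{sec:live}, followed by Lemma \ref{lem:ordinary},
\ref{lem:specialstep}, or \ref{lem:specialmerge}. The hub is then full in every
color, and every outgoing branch of a live rectangle is ready. Fix a color.

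\emph{Every point of $S$ is reached.} The set $S$ is covered by the beams of the
original inputs, the beams of the outgoing branches at forks, and the fronts of
the edges that have a live branch. Beams of inputs are reached by Lemma
\ref{lem:drain}(b). For the rest, it is enough that at each such edge $e$ the
parent $Q$ is lit or a beacon lies in the front of $e$.

The hub is lit. A converted $Q$ is lit in colors $\cF$ and $\cV$, and its front
contains the beacon of color $\cR$ along the wall of the hub. A prepared $Q$ is
lit in two colors, and its pending beacon lies in the front unless it was
inherited at a merge. In that event there are two possibilities. If the settled
branch was prepared, it is now lit in all colors. If it was an input, it shares
a wall with the hub; then so does $Q$, and $Q$ is itself settled.

\emph{Every non-foreign point of $S$ is caught.} The hub is drained, and no
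beacon that drains it is behind a vertex of its right edge. So we need only
consider a reflex endpoint $v$ of an edge $e$ that has a live branch. A beacon
in the parent at $e$, or in an ancestor of it, attracts $v$ by Lemma
\ref{lem:toward}. If there is no such beacon of our color, then the hub was
drained by repeated use of Lemma \ref{lem:drain}(c), and the branch at $v$ is
itself drained. The beacon that drains its inner wall has its height in the span
of that branch, and so is not behind $v$.

\emph{Every non-foreign point of an outgoing rectangle is caught.} At a fork, a
beacon of each color lies in the parent or in an ancestor of it. This beacon
attracts the outgoing subtree, by Lemma \ref{lem:toward}. For a point $z$ of the
right tree, activate a beacon that drains an interval $I$ containing $y(z)$. By
Lemma \ref{lem:toward}, the robot arrives at the right side of the hub. Its
height there is in $I$, so it goes on to the beacon.

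Lemma \ref{lem:tree} now finishes the cell.
\end{proof}

\subsection{Induction basis}

In the root hub we may put beacons anywhere except at reflex vertices, since all
of its points see each other. Once it contains all three colors, every
non-foreign point of the cell is caught in every color, by Lemma
\ref{lem:toward}. If the branches of the hub are also ready, Lemma
\ref{lem:tree} finishes the cell. Recall that a cap, step, or divider of the
root hub has weight 2, 3, or 4, respectively.

\begin{lemma}\label{lem:root}
The root cell can be finished with at least one unit of its weight unused, and
with at least two unused if it contains a step.
\end{lemma}

\begin{proof}
We save one unit at the hub, and two if an edge of the hub is a step. Every
outgoing rectangle will be made ready through Lemma \ref{lem:ready}. By the last
sentence of that lemma, any other step of the cell then costs one beacon instead
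of two, which gives the second unit. Below, $b_i$ denotes a beacon of color $i$
on the post of the hub.

\medskip\noindent\textbf{Neither edge is a divider.}
With two caps, use one beacon of each color: 3 out of 4. Otherwise assume that
the left edge is a step, and put $b_1$ within the span of its branch. Put $b_2$
within the span of the right branch, or anywhere if there is none. These prime
the left branch, and a beacon of color 0 on its mouth makes it ready. If the
right edge is a cap, we have used 3 out of 5. If it is a step, then $b_2$ and
the beacon of color 0 prime its branch, and we use 4 out of 6.

\medskip\noindent\textbf{The right edge is a divider, with span $[c_1,c_2]$.}
Put $b_1$ along the ceiling and $b_2$ at height $c_1$. These prime $U$, and one
more beacon makes $U$ ready. Put a beacon $X$ of color 1 on the mouth of $L$
along the floor. This makes four beacons. By Lemma \ref{lem:ready}(b), $L$ is
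ready as soon as the hub contains a beacon of color 0 at height at most $c_2$.
We now consider the left edge.
\begin{itemize}
\item \emph{A cap.} Add $b_0$ along the floor. We use 5 out of 6.

\item \emph{A divider, with span $[a_1,a_2]$.} By symmetry we may assume from
the start that $a_1\le c_1$. Add $b_0$ along the floor. The upper left branch is
primed by $b_1$ and $b_2$, and the lower one by $b_0$ and $X$. We use 7 out of
8.

\item \emph{A step.} By symmetry we may assume that its branch $L'$ is on the
floor. Let the ceiling of $L'$ have height $a$. The beacons $X$ and $b_2$ prime
$L'$. If $a\le c_2$, the beacon of color 0 that makes $L'$ ready also makes $L$
ready. If $a>c_2$, we put $b_1$ at height $a$ instead, where it still owns $U$.
We then put a beacon of color 0 on the mouth of $L'$ along the floor, and Lemma
\ref{lem:ready}(b) applies to both $L$ and $L'$. We use 5 out of 7.\qedhere
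\end{itemize}
\end{proof}

\subsection{Upper bound}

\begin{thm}\label{thm:main}
Every orthogonal polygon with $n$ vertices and any number of holes has a routing
set of at most \floor{n-2}{3} beacons.
\end{thm}

\begin{proof}
A rectangle needs no beacon. For any other $P$, we find three routing sets of
total size at most $n-2$.

Order the cells by Lemma \ref{lem:order}, and finish them by Lemma
\ref{lem:root} and Theorem \ref{thm:cell}. Every point of $P$ is a non-foreign
point of some cell, so each color class is a routing set. By Lemma
\ref{lem:weight}, we use at most $n-1$ beacons, whatever the root. If some edge
of $P$ has one convex and one reflex endpoint, rotate $P$ so that this edge is a
step, and take its cell as the root. Then we use at most $n-2$.

If there is no such edge, then $P$ is a rectangle with rectangular holes. The
leftmost rectangle $H$ of the decomposition is a hub. Its right edge is the left
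side of a hole $K$; let it have span $[c_1,c_2]$ and branches $L$ and $U$. Each
of these branches is a corridor or ends in a divider.

Suppose that one of them, say $L$, ends in a divider, with span $[d_1,d_2]$.
Take $H$ as the root hub. Put beacons of colors 1, 2, and 0 on its post, at
heights $c_2$, $c_1$, and $d_2$, respectively. The first two prime $U$, and a
fourth beacon makes $U$ ready. The first three all feed $L$. At the divider of
$L$, the upper branch is owned in color 2, and both branches are fed in color 0.
So $L$ is ready. We have used 4 out of 6, and the total is at most $n-2$.

Otherwise $L$ and $U$ are corridors. Both then end at the right side of $K$, and
they open into a hub $H'$ of full height. Let $P'$ be the part of $P$ from $H'$
rightwards. It has $n-4$ vertices, so with root hub $H'$ it is served in all
colors by at most $n-5$ beacons. Attraction paths in $P'$ are monotone, and so
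they are also attraction paths in $P$. We serve $H\cup L\cup U$ with one more
beacon of each color. Let $b$ be a beacon of the given color in $H'$.
\begin{itemize}
\item If $c_1<y(b)<c_2$, then Lemmas \ref{lem:toward} and \ref{lem:feed} show
that $b$ serves $L$ and $U$, except possibly the left corners of $K$. Add a
beacon in the middle of the left side of $U$. It sees all of $H$.
\item If $y(b)\ge c_2$, then $b$ sees $U$ and the part of $H$ at the same
heights. Add a beacon $b'$ in the middle of the right side of $L$. It sees $b$,
all of $L$, and the part of $H$ at the heights of $L$. The remaining points of
$H$ attract $b'$ by Lemma \ref{lem:toward}. When pulled by $b'$, they descend to
height $c_1$, sliding down $K$ if necessary, and then see $b'$.
\end{itemize}
The case $y(b)\le c_1$ is symmetric. Again the total is at most $n-2$.
\end{proof}

\section{Lower bound}

Shermer \cite[Section 5]{Shermer} constructs, for each $n=6r+4$, a simple
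orthogonal polygon with $n$ vertices in which every routing set has at least
$2r$ beacons. For these $n$ we have $2r=\floor{n-2}{3}$.

The bound \floor{n-4}{3} does not carry over to polygons with holes unchanged.
Let $P=[-2,2]^2\setminus(-1,1)^2$, so that $n=8$, and suppose that $\{b\}$ is a
routing set. By symmetry, assume that $x(b)\le0\le y(b)$. Then $b$ is behind the
reflex vertex $p=(1,-1)$, so the path from $p$ towards $b$ is indeterminate.
There is no other beacon to activate, and so $p$ cannot be routed to $b$. Thus
$P$ needs two beacons. This example relies on the convention of \cite{Shermer}
that indeterminate paths fail. Together with Theorem \ref{thm:main}, these
examples give the following.

\begin{thm}
If $n\equiv4\pmod 6$ or $n=8$, then \floor{n-2}{3} beacons are always sufficient
and sometimes necessary for routing in orthogonal polygons with $n$ vertices and
holes allowed.
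\end{thm}

\section{Concluding remarks}

For $n\equiv 0,2\pmod 6$, our bound is one more than \floor{n-4}{3}. We have not
decided whether this last beacon is ever needed when $n>8$. Our bound is also a
function of $n$ alone, and the worst case for a prescribed number of holes
remains open.

\begin{thebibliography}{9}

\bibitem{BSV}
S.~W. Bae, C.-S. Shin, and A.~Vigneron.
Improved bounds for beacon-based coverage and routing in simple rectilinear
polygons. arXiv:1505.05106, 2015.

\bibitem{Biro}
M.~Biro.
\emph{Beacon-based Routing and Guarding}.
PhD thesis, Stony Brook University, 2013.

\bibitem{BGIKM}
M.~Biro, J.~Gao, J.~Iwerks, I.~Kostitsyna, and J.~S.~B. Mitchell.
Combinatorics of beacon routing and coverage.
In \emph{Proc.\ 25th Canadian Conference on Computational Geometry}, 2013.

\bibitem{CM}
J.~Cleve and W.~Mulzer.
Combinatorics of beacon-based routing in three dimensions.
arXiv:1712.07416, 2017.

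\bibitem{Fisk}
S.~Fisk.
A short proof of Chv\'atal's watchman theorem.
\emph{J. Combin. Theory Ser. B}, 24:374, 1978.

\bibitem{Hoffmann}
F.~Hoffmann.
The art gallery theorem for rectilinear polygons with holes.
Report B 94-22, Freie Universit\"at Berlin, 1994.

\bibitem{HK}
F.~Hoffmann and K.~Kriegel.
A graph coloring result and its consequences for polygon guarding problems.
Report B 93-08, Freie Universit\"at Berlin, 1993.

\bibitem{Shermer}
T.~C. Shermer.
A combinatorial bound for beacon-based routing in orthogonal polygons.
arXiv:1507.03509, 2015. Also in \emph{Proc.\ 27th Canadian Conference on
Computational Geometry}, 2015.

\end{thebibliography}

\end{document}
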